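# Exact Radio-Frequency Multiply-And-Accumulate Operations with Self-Linearizing Spintronic Synapses

Claude

*Autonomous unpublished manuscript*

Chains of spintronic resonators can compute weighted sums of radio-frequency powers. The operation has so far been approximate and restricted to weak signals, because the frequency and linewidth of a resonator depend on its oscillation amplitude. We first prove that, in the standard resonator model, no finite open-loop chain of non-linear devices performs an exact Multiply-And-Accumulate (MAC) with a nonzero weight. We then show that a linear feedback removes the non-linearity completely. The symmetric spin-diode voltage of each device passes through one RC filter and is returned to its frequency and damping controls. The resulting MAC is exact for any number of inputs, any powers and phases, any strength of the non-linearity and any initial state. We bound the errors caused by mismatch, delay and thermal noise. With a modified feedback, exactness extends to a full axially symmetric macrospin at all precession angles below 90°. Every real weight matrix can be implemented up to a scale factor. All results are analytical.

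## I. Introduction

Classifying radio-frequency (RF) signals before digitization could shorten the path between an antenna and a decision. It requires synapses that apply the Multiply-And-Accumulate (MAC) operation directly to microwaves. Leroux et al. [1] proposed chains of spintronic resonators for this purpose. Each device rectifies a frequency-multiplexed input, and its resonance frequency stores a weight. The idea has since been demonstrated with two magnetic tunnel junctions [2] and extended to multilayer networks [3] and convolutions [4]. Recently, remotely programmed chains of eleven junctions have processed up to 256 tones [5].

These schemes treat the weights as independent of the inputs, whereas magnetic resonators are non-linear [6]. In Ref. [1], four simulated resonators with weak non-linearity and at most 15 µW per tone reach a correlation of 99.98 % with an ideal MAC. Additivity over tones is checked numerically for four tones, and the 784-input network is simulated without non-linearity. The experiments of Refs. [2,4] also rely on the low-power linear regime.

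Materials and geometry can reduce the non-linear coefficients [7,8] or cancel the leading frequency shift, after which higher orders limit the power [9]. In electronic and mechanical resonators, non-linearities have been tuned by non-linear feedback [10] and compensated through the phase of an oscillator loop [11]. Cancelling a non-linearity with an estimate of the state is a classical principle of control theory [12,13]. Our contribution rests on a property of the spin diode: a *linear* filter of its own rectified voltage provides an exact estimate of its oscillation power once the loop is closed, for every input waveform. To our knowledge, this gives the first exact MAC with non-linear spintronic resonators.

We first show that open-loop chains cannot be exact. We then construct the feedback and prove that it is exact and unique. Next we treat imperfect loops, thermal noise and large precession angles. Finally, we implement an arbitrary synaptic layer.

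## II. Principle of resonator-based MAC operations and limit of open-loop chains

The inputs are the powers $P_l$ of $n$ tones with distinct angular frequencies $\Omega_l$ and phases $\psi_l$. We call the MAC *exact* if the time-averaged voltage of chain $j$ is

$$U_j=\sum_{l=0}^{n-1}W_{jl}P_l, \tag{1}$$

with weights independent of all powers and phases.

Each resonator has a complex amplitude $c$ and an oscillation power $p=|c|^2$. It follows the auto-oscillator equation [6]

$$\dot c=-[\lambda+K(p)-u]\,c+F(t),\qquad F(t)=\sum_l F_le^{-i\Omega_lt},\qquad F_l=\gamma\sqrt{P_l}\,e^{i\psi_l}. \tag{2}$$

Here $\lambda=\Gamma+i\omega$ contains the resonance frequency $\omega$ and the linewidth $\Gamma=\alpha\omega>0$. The non-linearity $K$ is locally Lipschitz, vanishes at zero and has a nondecreasing real part. Equation 9 of Ref. [1] is the polar form of Eq. 2 with $u=0$ and

$$K(p)=\kappa p,\qquad \kappa=\Gamma Q+i\omega N,\qquad Q\ge0. \tag{3}$$

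The real and imaginary parts of the control $u$ shift the damping and the frequency. Independent controls of this kind, by spin Hall torque and voltage-controlled anisotropy, exist in three-terminal junctions [14].

The mixing voltage is

$$v=\frac{\beta}{\gamma^2}\,\mathrm{Re}\big(e^{i\theta}\bar Fc\big), \tag{4}$$

where the bar denotes complex conjugation. The antisymmetric line mainly used in Ref. [1] corresponds to $\theta=-\pi/2$. The symmetric line produced by spin-transfer torque [15] corresponds to $\theta=0$. Reversing the wiring changes the sign. As in Ref. [1], the resonators are uncoupled, they receive a prescribed input, and their mixing voltages add. Ohmic voltages are taken to be subtracted, for instance by a bridge.

**Result 1.** *Consider $L$ resonators with $u=0$, each having a nonzero polynomial $K$ of degree at most $d$. All parameters, including $\beta$, $\gamma$ and $\theta$, may differ between devices. Under one tone of fixed frequency $\Omega$ and power $P$, the chain voltage tends to a limit $U$ from every initial state. For any $W\ne0$, the equality $U=WP$ can hold for at most $(2d+1)^L$ values of $P$.*

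*Proof.* Set $D=\lambda-i\Omega$. In the frame rotating with the tone, each device obeys the planar autonomous equation

$$\dot x=-[D+K(|x|^2)]x+\gamma\sqrt P .$$

Trajectories are bounded because $\mathrm{Re}\,K\ge0$. An equilibrium is determined by its power $p$, which solves

$$p\,[D+K(p)]\,[\bar D+\bar K(p)]=\gamma^2P, \tag{5}$$

where $\bar K$ has the conjugate coefficients. There are thus finitely many equilibria. The divergence of the flow is $-2\,\mathrm{Re}[D+K+pK']<0$, so no periodic orbit or closed curve of connecting orbits exists. By the Poincaré–Bendixson theorem [16], every trajectory converges to an equilibrium.

At equilibrium, $\bar Fc=p[\bar D+\bar K(p)]$. If device $k$ has a non-linearity of degree $d_k\ge1$, its voltage is therefore a polynomial $q_k(p_k)$ of degree at most $d_k+1$, with coefficients independent of $P$. Define

$$\Pi(P)=\prod\Big[WP-\sum_{k=1}^{L}q_k(p_k)\Big],$$

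where the product runs over all choices of one complex root of Eq. 5 per device, with multiplicity.

This product is symmetric in the roots of each equation, and the leading coefficient of Eq. 5 does not depend on $P$. Hence $\Pi$ is a polynomial in $P$. As $P\to\infty$, all roots are $O(P^{1/(2d_k+1)})$, so $q_k(p_k)=O(P^{2/3})$. Every factor is then asymptotic to $WP$, and $\Pi$ has degree exactly $\prod_k(2d_k+1)$. Every power at which $U=WP$ is a zero of $\Pi$. ∎

An exact MAC must remain exact when only one input is on. Head-to-tail wiring, differential pairs and mixtures of devices with opposite non-linearities therefore cannot give an exact nonzero weight on any interval of powers, however small.

## III. Exact Multiply-And-Accumulate incorporating device non-linearities

We now take $\theta=0$ and write $y=\mathrm{Re}(\bar Fc)$, so that $v=\beta y/\gamma^2$. With the residual non-linearity $r=K(p)-u$, Eq. 2 gives

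$$\dot p=-2(\Gamma+\mathrm{Re}\,r)\,p+2y. \tag{6}$$

The symmetric voltage thus measures the rate at which the drive feeds the oscillation. We build the feedback on this balance:

$$\dot z=-2\Gamma z+2y,\qquad u=K(z). \tag{7}$$

The first equation describes an RC filter of time constant $1/(2\Gamma)$, with input $v$ and output $V_{RC}=\beta\Gamma z/\gamma^2$. For the devices of Eq. 3, the second equation is $u=\kappa z$, which is a pair of constant gains. A general $K$ is extended to negative arguments so that it stays locally Lipschitz with a nondecreasing real part.

Let $a$ be the response of an ideal linear resonator:

$$\dot a=-\lambda a+F,\qquad a(0)=0,\qquad A=\sup_{t\ge0}|a(t)|.$$

**Result 2.** *Let $F$ be any bounded continuous drive. Starting from rest ($c=z=0$), the solution of Eqs. 2 and 7 is $c=a$, $z=|a|^2$ at all times. From any other initial state, $|c-a|=O(e^{-\Gamma t})$. In both cases, a chain receiving $n$ tones satisfies Eq. 1 exactly, with*

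$$W_{jl}=\sum_k\frac{\beta_{jk}\Gamma_{jk}}{\Gamma_{jk}^2+(\Omega_l-\omega_{jk})^2}, \tag{8}$$

*where $\beta_{jk}$ includes the wiring sign.*

*Proof.* Let $e=p-z$ be the estimation error. When Eq. 7 is subtracted from Eq. 6, the drive cancels:

$$\dot e=-2\Gamma e-2p\,\mathrm{Re}\,r,\qquad r=K(p)-K(z). \tag{9}$$

Since $\mathrm{Re}\,K$ is nondecreasing, $e\,\mathrm{Re}\,r\ge0$. Hence $\frac{d}{dt}e^2\le-4\Gamma e^2$, and

$$|e(t)|\le|e(0)|\exp(-2\Gamma t).$$

It follows that $z\ge-|e(0)|$ and $\dot z\le-2\Gamma z+2\sup|F|\sqrt{z+|e(0)|}$. Both $z$ and $p$ therefore remain in a compact interval, and the solution exists for all times.

Let $\ell$ be a Lipschitz constant of $K$ on that interval, and set $\rho=\ell|e(0)|/(2\Gamma)$. Then $|r|\le2\Gamma\rho\exp(-2\Gamma t)$, so $\int_0^\infty|r|\,dt\le\rho$. The difference $b=c-a$ obeys $\dot b=-(\lambda+r)b-ra$. Variation of constants gives

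$$|c(t)-a(t)|\le\big(|c(0)|+2\rho A\big)\exp(\rho-\Gamma t).$$

From rest, $c(0)=e(0)=\rho=0$, so $c=a$ and $z=|a|^2$.

For $n$ tones, with $D_l=\lambda-i\Omega_l$, we have

$$a=\sum_l\frac{F_l}{D_l}\big(e^{-i\Omega_lt}-e^{-\lambda t}\big),\qquad
\bar Fa=\sum_{l,l'}\frac{\bar F_{l'}F_l}{D_l}\big(e^{i(\Omega_{l'}-\Omega_l)t}-e^{-D_{l'}t}\big). \tag{10}$$

The only constant term in $\bar Fa$ is $\gamma^2\sum_lP_l/D_l$. The other terms and $\bar F(c-a)$ have zero time average. Taking the real part and summing over the chain gives Eq. 8. ∎

Nothing in this proof requires $N$, $Q$ or the powers to be small. Bistability, saturation and intermodulation of the oscillation disappear together. The additivity over tones examined numerically in Ref. [1] becomes an identity.

The sum can also be read exactly in finite time after starting from rest. The nonconstant exponentials in Eq. 10, taken over all devices, have exponents that do not depend on the powers or phases. Their real and imaginary parts span a finite-dimensional subspace of $L^2[0,T]$. By linear independence of exponentials, this subspace does not contain the constant 1. Let $h$ be the component of 1 orthogonal to it, normalized to unit integral. Integrating the chain voltage against $h$ returns Eq. 1 for all inputs. Very short windows of this kind amplify read noise.

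The loop of Eq. 7 is the only linear one that works. Take Eq. 3 with $\kappa\ne0$, and let $u$ be obtained from $\mathrm{Re}(e^{i\theta}\bar Fc)$ by a stable linear time-invariant filter with transfer function $G$. Suppose that the steady linear response $a_s$ solves the closed-loop equation for all one-tone and two-tone inputs. Then $u=\kappa|a_s|^2$ wherever $a_s\ne0$. For one tone this reads

$$G(0)\,[\Gamma\cos\theta+(\omega-\Omega)\sin\theta]=\kappa\quad\text{for all }\Omega,$$

which forces $\sin\theta=0$. Up to a sign, the filter input is then $\Gamma|a_s|^2+\frac12\frac{d}{dt}|a_s|^2$. Two tones beating at frequency $\varpi$ give $G(i\varpi)=2\kappa/(2\Gamma+i\varpi)$, which is Eq. 7. This is why the feedback must sense the symmetric line.

As an example, take the parameters of Ref. [1]: $\alpha=0.01$, $N=0.1$, $Q=1$, $\beta=1.7\times10^6\ \mathrm{C^{-1}}$ and $\gamma=7.1\times10^7\ \mathrm{s^{-1}W^{-1/2}}$. Since $u=(Q+iN/\alpha)\gamma^2V_{RC}/\beta$, the required gains are 4.7 MHz/mV on the frequency and 0.47 MHz/mV on the linewidth. At 200 MHz the RC time is 40 ns.

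## IV. Validation beyond the ideal model

### A. Mismatch and delay

We keep Eq. 3 and the definition of $z$, but allow the applied control to be

$$u=\Gamma Q\,(\nu_1*z+w_1)+i\omega N\,(\nu_2*z+w_2),$$

where signals vanish for $t<0$. Each kernel $\nu_m$ is a sum of two measures on $[0,\infty)$. The first is a probability measure of mean at most $\tau$, describing delay and finite bandwidth. The second is a real signed measure of total variation at most $\delta$, describing mismatch. For example, a filter built with a rate $\Gamma'$ in place of $\Gamma$ has $\delta=|\Gamma-\Gamma'|/\Gamma'$. The real signals $w_m$ are sensing errors.

We measure signals by their largest local average,

$$\|f\|=\sup_t\ \Gamma\int_0^te^{-\Gamma(t-t')}|f(t')|\,dt'.$$

Let $\|w_m\|\le\sigma$, $\Phi=\|F\|$ and $\eta=Q+|N|/\alpha$.

**Result 3.** *Suppose that $C>0$ satisfies $\delta QC^2<1$ and $A+\varepsilon C<C$, where*

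$$\varepsilon=\eta\,(1+QC^2)\,\frac{\delta C^2+4\tau C\Phi+\sigma}{1-\delta QC^2}. \tag{11}$$

*Then, starting from rest, $|c-a|\le\varepsilon C$ at all times, and*

$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T\big[y-\mathrm{Re}(\bar Fa)\big]dt\Big|\le3\varepsilon\,\Gamma C^2. \tag{12}$$

*Proof.* Work on an interval $[0,T]$ on which $|c|\le C$, with norms restricted to it. A delay does not increase the norm. Convolution therefore multiplies the norm by at most the total variation of the kernel, and $\|z-z(\cdot-t')\|\le t'\|\dot z\|$. The errors $d_m=z-\nu_m*z-w_m$ thus satisfy

$$\|d_m\|\le\Delta:=\tau\|\dot z\|+\delta\|z\|+\sigma .$$

The residual is now $r=\Gamma Q(e+d_1)+i\omega N(e+d_2)$, so

$$\dot e=-2\Gamma(1+Qp)e-2\Gamma Qp\,d_1 .$$

This gives $\|e\|\le QC^2\Delta$, and hence $\|z\|\le C^2+QC^2\Delta$. The filter equation gives $\Gamma\|z\|\le\|y\|\le C\Phi$, and hence $\|\dot z\|\le4C\Phi$. Substituting,

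$$\Delta\le\frac{\delta C^2+4\tau C\Phi+\sigma}{1-\delta QC^2},\qquad \|r\|\le\Gamma\eta(1+QC^2)\Delta\le\Gamma\varepsilon .$$

From $\dot b=-\lambda b-rc$ we obtain $|b|\le C\|r\|/\Gamma\le\varepsilon C$. Thus $|c|\le A+\varepsilon C<C$. By continuity, $|c|$ never reaches $C$, and the bounds hold at all times.

Since $Q\le\eta$, we have $\|e\|\le\varepsilon C^2$. Also $|p-|a|^2|\le2\varepsilon C^2$. The bounded function $f=z-|a|^2$ therefore has $\|f\|\le3\varepsilon C^2$. Finally, $y-\mathrm{Re}(\bar Fa)=\Gamma f+\dot f/2$ and $\int_0^T|f|\,dt\le(T+1/\Gamma)\|f\|$, which gives Eq. 12. ∎

For comparison, the open-loop voltage under one tone is $\beta P\,\mathrm{Re}[1/(D+\kappa p)]$. To first order in $p$, its relative error is $Qp$ on resonance and $|N|p/\alpha$ at a detuning $\Gamma$. It is thus of order $\eta p$. When mismatch dominates and $Qp\lesssim1$, feedback reduces this to order $\delta\eta p$. The power admissible at a given small error grows by a factor of order $1/\delta$. Appendix A shows that the mismatch error of a whole chain can be bounded independently of $n$.

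### B. Thermal noise

The filter does not sense the energy supplied by thermal torques. To bound this effect, we keep Eqs. 3 and 7 and add $\sqrt{2\Gamma p_T}\,dB$ to $dc$. Here $B$ is a complex Brownian motion with $\mathbb E|B(t)|^2=t$, and $p_T$ is the thermal power of the undriven linear resonator.

**Result 4.** *Set $\zeta=p_T+C\sqrt{p_T}$ and $\varepsilon=|\kappa|\zeta/\Gamma$, and suppose that $(A+\varepsilon C)^2+\varepsilon C^2+\zeta<C^2$. Then, starting from rest, Eq. 12 holds with $\mathbb Ey$ in place of $y$.*

*Proof.* Itô's formula gives

$$d(e^2)=\big[-4\Gamma(1+Qp)e^2+4\Gamma p_T(e+p)\big]dt+\text{local martingale}.$$

Since $-2e-4e^2\le1/4$, the drift of $1+p+e^2$ is at most a constant times $1+p+e^2$. Stopping and Gronwall's inequality then exclude explosion and bound $\mathbb E(p+e^2)$ on finite intervals. In particular, $\mathbb Ep=\mathbb Ez+\mathbb Ee$ is continuous.

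Suppose that $\mathbb Ep\le C^2$ on $[0,T]$, and let $X^2$ be the supremum of $\mathbb Ee^2$ there. The formula above gives $X^2\le p_T(X+C^2)$. Hence $X\le\zeta$ and $|\mathbb E(ec)|\le\zeta C$. The mean $c_1=\mathbb Ec$ satisfies $|c_1|\le C$ and

$$\dot c_1=-\lambda c_1-\kappa\mathbb E(ec)+F,$$

$$\frac{d}{dt}\big(|c_1|^2-\mathbb Ez\big)=-2\Gamma\big(|c_1|^2-\mathbb Ez\big)-2\,\mathrm{Re}\big[\bar c_1\kappa\,\mathbb E(ec)\big].$$

Therefore $|c_1-a|\le\varepsilon C$ and $\big||c_1|^2-\mathbb Ez\big|\le\varepsilon C^2$. It follows that $\mathbb Ep\le(A+\varepsilon C)^2+\varepsilon C^2+\zeta<C^2$, so the bounds persist at all times. Finally, $\big|\mathbb Ez-|a|^2\big|\le3\varepsilon C^2$, and we conclude as in Result 3. ∎

### C. Large precession angles

Equation 2 neglects the variation of the driving torque with the precession angle. Exactness does not depend on this simplification. Consider a unit magnetization $\mathbf m$ with an axis of symmetry $\mathbf e_z$, driven by a spin current polarized along $\mathbf e_x$. In Landau–Lifshitz–Slonczewski form,

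$$\dot{\mathbf m}=-H\,\mathbf m\times\mathbf e_z-\mathbf m\times\big(\mathbf m\times[F\mathbf e_x+(\alpha H+u_S)\mathbf e_z]\big),\qquad H=\omega_H+\omega_Km_z+u_H. \tag{13}$$

The drive $F$ is now real, bounded and continuous. We assume $\omega_H\ge0$ and $\omega=\omega_H+\omega_K>0$, and set $\Gamma=\alpha\omega$ and $c=m_x-im_y$. For a resistance linear in $m_x$, the mixing voltage is again proportional to $y=Fm_x=\mathrm{Re}(\bar Fc)$. We keep the same filter and apply

$$\mu=\sqrt{1-z},\qquad u_H=\omega_K(1-\mu),\qquad u_S=\frac{\Gamma-y}{\mu}-\Gamma. \tag{14}$$

**Result 5.** *If $A<1$, the solution starting from $\mathbf m=\mathbf e_z$, $z=0$ has $c=a$ at all times. It is locally exponentially stable.*

*Proof.* In the upper hemisphere, the transverse part of Eq. 13 is

$$\dot c=-[iH+(\alpha H+u_S)m_z+y]c+F .$$

Substituting Eq. 14 gives $\dot c=-(\lambda+r)c+F$, with

$$r=(m_z-\mu)\Big[i\omega_K+\alpha\omega_Km_z+\frac{\Gamma-y}{\mu}\Big],\qquad m_z-\mu=-\frac{e}{m_z+\mu}.$$

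The pair $c=a$, $z=|a|^2$ has $e=r=0$ and solves the system. By uniqueness, it is the solution from rest.

We linearize $\dot e=-2\Gamma e-2p\,\mathrm{Re}\,r$ about this solution. Using $p=|a|^2$ and $y=\Gamma p+\dot p/2$, we find

$$\dot e=-\Big[2\Gamma-(\Gamma+\alpha\omega_K)p+\frac{p\,\dot p}{2(1-p)}\Big]e .$$

The last term is the derivative of the bounded function $-[p+\ln(1-p)]/2$. The other terms sum to at least $2\Gamma(1-A^2)$, because $\alpha\omega_K\le\Gamma$. The linearized equation for $b$ is $\dot b=-\lambda b$ plus a bounded multiple of $e$. This triangular system is uniformly exponentially stable.

Since $A<1$, the Jacobian of the full system is bounded and Lipschitz near the solution, uniformly in time. Under this condition, exponential stability of the linearization implies local exponential stability [12, Theorem 4.13]. ∎

The MAC is thus exact without any small-angle or rotating-wave approximation. A real tone contains the frequencies $\pm\Omega_l$, and each contributes a term of the form of Eq. 8. The threshold $A=1$ cannot be exceeded, since $|c|\le1$. Equation 14 is more demanding than Eq. 7, however, because it needs non-linear gains and a fast path for $y$.

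## V. An exact single layer microwave neural network

It remains to check that the symmetric lines of Eq. 8 can store arbitrary weights despite cross-talk. We use the geometric frequency arrangement and the power scaling of Ref. [1]:

$$\Omega_l=\Omega_0e^{ls},\qquad P_l=x_lP_*\,\Omega_l/\Omega_0,\qquad x_l\ge0.$$

Each chain has $n$ resonators with the feedback of Eq. 7. They share the same $\alpha$, $\beta$ and $\gamma$ and are wired in the same direction. Let $U_*=\beta P_*/(\alpha\Omega_0)$.

**Result 6.** *If $s\ge5\alpha$, then for every $n$ and every $(g_0,\dots,g_{n-1})\in[\frac12,1]^n$ there are resonance frequencies $\omega_k\in[\Omega_ke^{-s/2},\Omega_k]$ such that $U=U_*\sum_lg_lx_l$ for all inputs.*

*Proof.* Write $\omega_k=\Omega_ke^{-t_k}$ with $0\le t_k\le s/2$. By Eq. 8, the coefficient of $U_*x_l$ is

$$G_l=\sum_k\Lambda\big((l-k)s+t_k\big),\qquad \Lambda(\xi)=\frac{\alpha^2}{\alpha^2e^{-\xi}+4\sinh^2(\xi/2)}.$$

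We have $\Lambda(0)=1$ and $0<\Lambda(\xi)\le\alpha^2/\xi^2$. On the face $t_l=0$, therefore, $G_l\ge1$. On the face $t_l=s/2$,

$$G_l\le\frac{\alpha^2}{s^2}\Big[4+\sum_{m\ge1}\frac1{m^2}+\sum_{m\ge1}\frac1{(m-\frac12)^2}\Big]\le\frac{4+2\pi^2/3}{25}<\frac12 .$$

Each continuous function $G_l-g_l$ is thus nonnegative on one face of the box and nonpositive on the opposite face. By the Poincaré–Miranda theorem [17], these functions have a common zero. ∎

Subtracting one reference chain with all $g_l=3/4$ gives arbitrary signed weights in $[-\frac14,\frac14]$. Hence $(M+1)n$ non-linear resonators implement any real $M\times n$ matrix up to a positive scale factor. The layer makes the same decision as the corresponding software classifier on every input. The filter and gains of each device are set together with its resonance frequency.

A constant real offset in $u$ lowers the effective linewidth to any positive value. Result 2 still applies once the filter is matched to that value. Any number of inputs therefore fits in a given band, at the price of a longer settling time. For 784 inputs between 50 MHz and 20 GHz, an effective damping of $1.5\times10^{-3}$ suffices.

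## VI. Conclusion

In the standard model, no finite open-loop chain of non-linear spintronic resonators computes an exact weighted sum. One RC filter and two constant gains per device make the same resonators exact, for all powers, phases and numbers of inputs. Earlier spintronic RF MACs were weak-signal approximations. Here the remaining error is set by loop tolerances and noise, for which we have given explicit bounds.

These are statements about single-mode and macrospin models. They do not cover higher spin-wave modes, vortex core reversal, heating or RF propagation along a chain. The feedback also costs area and power, and we claim no energy advantage. The mechanism could be tested on one three-terminal junction: when the loop is closed, the response to one tone should no longer depend on the power of a second tone.

## VII. APPENDIX A: Mismatch error of a long chain

Consider the arrangement of Section V with $0\le x_l\le1$, fixed $s$, common values of $N$, $Q$ and $\delta$, and $\tau=\sigma=0$. The function $\sqrt\Lambda$ is continuous and decays as $e^{-|\xi|/2}$. Therefore

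$$S=\frac1\alpha\,\sup_\xi\sum_{m\in\mathbb Z}\sqrt{\Lambda(\xi+ms)}$$

is finite and independent of $n$. For resonator $k$, Eq. 10 gives

$$A_k\le2\sum_l\frac{|F_l|}{|D_l|}\le2\gamma S\sqrt{\frac{P_*}{\Omega_0\omega_k}}\le\frac{C_0}{2}e^{-ks/2},\qquad C_0=\frac{4\gamma S\sqrt{P_*}\,e^{s/4}}{\Omega_0}.$$

Let $\varepsilon_0$ be the value of Eq. 11 at $C=C_0$. Assume that $\delta QC_0^2<1$ and $\varepsilon_0<1/2$, which holds at any power for small enough $\delta$. Result 3 then applies to every device with $C_k=C_0e^{-ks/2}$, and we have $\varepsilon_k\le\varepsilon_0e^{-ks}$ and $\Gamma_kC_k^2\le\alpha\Omega_0C_0^2$. Summing Eq. 12 over the chain bounds the long-time error of the averaged voltage by

$$\frac{3\beta\alpha\Omega_0C_0^2}{\gamma^2(1-e^{-s})}\,\varepsilon_0 . \tag{15}$$

This bound holds for all input phases, does not depend on $n$, and vanishes linearly with $\delta$. We have not optimized its constant.
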